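\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\hn}[2]{\lVert #1\rVert_{#2,\alpha}}
\newcommand{\xn}[1]{\lVert #1\rVert_{X}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[A heat flow proof of global existence]{A heat flow proof of global
existence for the periodic Navier-Stokes equations at small Reynolds number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Iyer's theorem that periodic
Navier-Stokes flows with small Reynolds number exist for all time in H\"older
spaces. A single estimate, obtained from the $L^1$ norm of the gradient of a
Gaussian, controls both the pressure and the velocity. The proof is the same in
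every dimension, and uses no singular integrals, Oseen kernel, Fourier analysis,
probability or local existence theorem.
\end{abstract}
\maketitle

\section{Introduction}
A viscous incompressible fluid with velocity $u$, pressure $p$ and viscosity
$\nu>0$ is governed by the Navier-Stokes equations
\begin{gather}
\label{e:ns1} \partial_t u+(u\cdot\nabla)u-\nu\Delta u+\nabla p=0,\\
\label{e:ns2} \nabla\cdot u=0.
\end{gather}
Small data are known to give global solutions in many function spaces
\cite{FK,Kato,KT}. Iyer \cite{Iyer} treated periodic H\"older data, and showed
that at small Reynolds number the H\"older norm is back below its initial value
at a time independent of $\nu$. His proof combines a stochastic Lagrangian
representation, a local existence theorem for it, a Nash type decay estimate and
Calder\'on-Zygmund theory. Zhang \cite{Zhang} proved a Sobolev space version
using Bismut's formula.

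The shortest route to this result that we know of is the fixed point method of
Fujita and Kato \cite{FK,Kato}. Its main input is a bound on
$e^{t\Delta}\mathbf{P}\nabla\cdot{}$, where $\mathbf{P}$ is the Leray-Hodge
projection. This bound comes either from the boundedness of singular integrals,
or from estimates on the Oseen kernel \cite[Sections 3--4]{KNSS}. The latter can
in turn be derived from third derivatives of the Gaussian \cite{GGHHK}. On the
torus one must also establish decay for large $t$.

We keep the fixed point and dispense with this input. The source term in the
pressure equation contains only first derivatives of $u$. It is therefore enough
that $(-\Delta)^{-1}$ and $(\partial_t-\Delta)^{-1}$ each gain \emph{one}
derivative. Both operators are time integrals of the heat flow
(Section~\ref{s:form}), so both gains follow from the gradient bound for the
heat kernel. The same bound, iterated, gives the decay for large $t$
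(Section~\ref{s:heat}). One contraction on the whole time axis, with no time
weights, then proves the theorem (Section~\ref{s:global}).

The ingredients are classical, and we claim only the way they are combined. In
particular, $(-\Delta)^{-1}$ is written as an integral of the heat flow in
\cite{GGHHK}, and in probabilistic form in \cite{BFR} (for the Biot-Savart law)
and \cite{AB,DQT} (for the pressure). Decay is obtained from a gradient bound
and the Poincar\'e inequality in \cite{Zhang}. No result from these papers is
used below.

\section{Notation and statement of the result}\label{s:notation}
Fix $d\geq2$, an integer $k\geq1$, $\alpha\in(0,1)$ and $L>0$, and put
$\I=[0,L]$. Velocities and pressures are $L$-periodic in each space variable,
and $u_t$ means $u(\cdot,t)$. As in \cite{Iyer}, the space $C^{j,\alpha}$ of
periodic functions carries the norm
\[
\hn{f}{j}=\sum_{|m|\leq j}L^{|m|}\sup_{\I^d}|D^mf|
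 +\sum_{|m|=j}L^{j}|D^mf|_\alpha,
\quad
|f|_\alpha=\sup_{x\neq y\in\I^d}L^\alpha\frac{|f(x)-f(y)|}{|x-y|^\alpha}.
\]
A solution is \emph{classical} if $u$, $\partial_tu$, $\nabla u$, $\nabla^2u$,
$p$ and $\nabla p$ are continuous. Constants $c$ depend only on $k$ and $d$.

\begin{theorem}\label{t:main}
There is $R_0=R_0(k,d)>0$ with the following property. Let
$u_0\in C^{k+1,\alpha}$ be a nonzero divergence free vector field with mean $0$,
and set
\[
R=\frac{L}{\nu}\hn{u_0}{k+1},\qquad T=\frac{L}{\hn{u_0}{k+1}}.
\]
If $R<R_0$, then \eqref{e:ns1}--\eqref{e:ns2} has a unique classical solution
$u$ on $[0,\infty)$ with initial data $u_0$. It is bounded in $C^{k+1,\alpha}$
uniformly in time, and
\begin{equation}\label{e:decay}
\hn{u_t}{k+1}\leq\frac{R}{R_0}\hn{u_0}{k+1}\qquad\text{for all }t\geq T.
\end{equation}
In particular $\hn{u_T}{k+1}\leq\hn{u_0}{k+1}$.
\end{theorem}

\begin{remark}
This contains \cite[Theorem 2.1]{Iyer}, the case $u_0=0$ being trivial. In
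addition, $T$ is explicit, $R_0$ does not depend on $\alpha$, and the estimate
holds at all later times. Like \cite{Iyer}, we do not show that the norm is
monotone in time.
\end{remark}

\begin{remark}\label{r:scale}
Replacing $u$ by $\frac{L}{\nu}u(Lx,L^2t/\nu)$ and $p$ by
$\frac{L^2}{\nu^2}p(Lx,L^2t/\nu)$ leaves $R$ unchanged, and turns $T$ into
$\nu T/L^2=1/R$. So from now on we take
\[
L=\nu=1,\qquad \hn{u_0}{k+1}=R,\qquad T=1/R.
\]
\end{remark}

We use the following calculus inequalities, which are checked in
Appendix~\ref{s:app}:
\begin{gather}
\label{e:calc}
\hn{f}{k}+\hn{\nabla f}{k}\leq c\hn{f}{k+1},\qquad
\hn{fg}{k}\leq c\hn{f}{k}\hn{g}{k},\\
\label{e:poin}
\hn{f}{k+1}\leq c\hn{\nabla f}{k}\quad\text{if $f$ has mean $0$},\\
\label{e:conv}
\hn{\varphi*f}{j}\leq c\lVert\varphi\rVert_{L^1(\R^d)}\hn{f}{j}
\quad\text{for }j=k,\,k+1.
\end{gather}

\section{The heat flow formulation}\label{s:form}
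Let $G_t(x)=(4\pi t)^{-d/2}e^{-|x|^2/4t}$, and let $S_tf=G_t*f$ be the heat
flow, the convolution being over $\R^d$. It commutes with derivatives, and
preserves periodicity and the mean. For divergence free
$u,v\in C^{k+1,\alpha}$ define
\begin{equation}\label{e:N}
p(u,v)=\int_0^\infty S_r\Bigl(\sum_{i,j}\partial_ju^i\,\partial_iv^j\Bigr)\,dr,
\qquad N(u,v)=(u\cdot\nabla)v+\nabla p(u,v).
\end{equation}
We will solve
\begin{equation}\label{e:fix}
u_t=S_tu_0-B(u,u)_t,\qquad\text{where}\quad
B(u,v)_t=\int_0^tS_{t-s}N(u_s,v_s)\,ds.
\end{equation}
This is Duhamel's formula for \eqref{e:ns1} with pressure $p(u_t,u_t)$. The time
integrals in \eqref{e:N} and \eqref{e:fix} are taken pointwise in $x$, and the
next lemma bounds them both.

\section{Smoothing and decay of the heat flow}\label{s:heat}
\begin{lemma}\label{l:heat}
If $f\in C^{k,\alpha}$ has mean $0$, then for all $t>0$
\[
\hn{S_tf}{k+1}\leq c\,\kappa(t)\hn{f}{k},
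\qquad\text{where }\kappa(t)=\min(t^{-1/2},t^{-3/2}).
\]
\end{lemma}
\begin{proof}
By scaling, $\lVert\nabla G_t\rVert_{L^1(\R^d)}=ct^{-1/2}$. Since $S_tf$ is
smooth and has mean $0$, inequalities \eqref{e:poin} and \eqref{e:conv} give
\[
\hn{S_tf}{k+1}\leq c\hn{\nabla G_t*f}{k}\leq ct^{-1/2}\hn{f}{k}.
\]
As $\hn{\cdot}{k}\leq c\hn{\cdot}{k+1}$, this bound can be applied to each
factor of $S_t=S_{t/3}S_{t/3}S_{t/3}$, which gives
$\hn{S_tf}{k+1}\leq ct^{-3/2}\hn{f}{k}$.
\end{proof}

Note that $\int_0^\infty\kappa(t)\,dt=4$ is finite.

\section{Global existence}\label{s:global}
We apply Lemma~\ref{l:heat} first to the pressure, and then to the velocity.

\begin{lemma}\label{l:N}
If $u,v\in C^{k+1,\alpha}$ are divergence free, then $N(u,v)$ is divergence
free, has mean $0$, and satisfies
\[
\hn{N(u,v)}{k}\leq c\hn{u}{k+1}\hn{v}{k+1}.
\]
\end{lemma}
\begin{proof}
Put $g=(u\cdot\nabla)v$ and $q=\sum_{i,j}\partial_ju^i\,\partial_iv^j$. By
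\eqref{e:calc}, both have $C^{k,\alpha}$ norm at most
$c\hn{u}{k+1}\hn{v}{k+1}$. Incompressibility gives
$g=\sum_i\partial_i(u^iv)$ and $q=\nabla\cdot g$, so both have mean $0$. By
Lemma~\ref{l:heat}, $p=\int_0^\infty S_rq\,dr$ satisfies
$\hn{p}{k+1}\leq c\hn{q}{k}$. Hence $N=g+\nabla p$ has mean $0$ and obeys the
stated bound. Since $k+1\geq2$, the same lemma lets us differentiate twice under
the integral:
\[
\Delta p=\int_0^\infty\partial_rS_rq\,dr=-q.
\]
Thus $\nabla\cdot N=q+\Delta p=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $X$ be the Banach space of continuous periodic vector fields $u$ on
$\R^d\times[0,\infty)$ such that each $u_t\in C^{k+1,\alpha}$ is divergence free
with mean $0$, and
\[
\xn{u}=\sup_{t\geq0}\hn{u_t}{k+1}<\infty.
\]
For $u,v\in X$, the spatial derivatives of order at most $k+1$ are continuous in
$(x,t)$ by the Arzel\`a-Ascoli theorem. By dominated convergence, so are
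$p(u_t,v_t)$, its gradient, $N(u_t,v_t)$ and $B(u,v)$.
Lemmas~\ref{l:heat} and~\ref{l:N}, together with \eqref{e:conv} for $t\leq1$,
now show that $B(u,v)$ and $t\mapsto S_tu_0$ belong to $X$, and that for some
$K=K(k,d)\geq1$
\begin{equation}\label{e:K}
\xn{B(u,v)}\leq K\xn{u}\xn{v},\qquad
\hn{S_tu_0}{k+1}\leq KR\min(1,t^{-3/2}).
\end{equation}

Take $R_0=1/(5K^3)$ and $R<R_0$, so that $4K^2R<4/5$. Consider the map
$\Phi(u)_t=S_tu_0-B(u,u)_t$ on the ball $\xn{u}\leq2KR$. Since $B$ is bilinear,
\eqref{e:K} gives
\[
\xn{\Phi(u)}\leq KR+4K^3R^2\leq2KR,\qquad
\xn{\Phi(u)-\Phi(v)}\leq4K^2R\,\xn{u-v}.
\]
So $\Phi$ is a contraction of this ball, and has a fixed point $u$. For
$t\geq T=1/R$, \eqref{e:K} gives
\[
\hn{u_t}{k+1}\leq KR^{5/2}+4K^3R^2\leq5K^3R^2=\frac{R}{R_0}\hn{u_0}{k+1},
\]
which is \eqref{e:decay}.

By \eqref{e:fix}, $u$ has initial data $u_0$ and satisfies
$\partial_tu=\Delta u-N(u_t,u_t)$ in the sense of distributions. The right side
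is continuous, so this holds classically. It is \eqref{e:ns1} with
$p_t=p(u_t,u_t)$, and \eqref{e:ns2} holds because $u\in X$.

Finally, let $v$ be any classical solution with data $u_0$, and put $w=v-u$.
Subtract the two equations, multiply by $w$ and integrate. The pressure term and
the term $(v\cdot\nabla)w$ drop out, leaving
\[
\frac{d}{dt}\int_{\I^d}|w|^2\leq2\sup|\nabla u|\int_{\I^d}|w|^2.
\]
Hence $w=0$ by Gronwall's lemma.
\end{proof}

\appendix
\section{Bounds for the H\"older norms}\label{s:app}
The mean value theorem gives $|f|_\alpha\leq c\sup|\nabla f|$. Together with the
Leibniz rule and $|fg|_\alpha\leq|f|_\alpha\sup|g|+|g|_\alpha\sup|f|$, this
proves \eqref{e:calc}.

If $f$ has mean $0$, then each of its components vanishes somewhere, so
$\sup|f|\leq c\sup|\nabla f|$. Every other term of $\hn{f}{k+1}$ is bounded by a
term of $\hn{\nabla f}{k}$. This proves \eqref{e:poin}.

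A segment in a translate of $\I^d$ is cut by the walls of the period cells into
at most $d+1$ pieces, each lying in one closed cell. Hence
$\hn{f(\cdot-y)}{j}\leq(d+1)\hn{f}{j}$ for every $y\in\R^d$. Integrating against
$|\varphi(y)|\,dy$ proves \eqref{e:conv}.

\end{document}
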